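\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.6cm]{geometry}

\title{Edge currents of disordered bosonic systems\\ as sums of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}[theo]{Proposition}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\NM}{{\mathbb N}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Aa}{{\cal A}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Jj}{{\cal J}}
\newcommand{\Mm}{{\cal M}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\hT}{\widehat{\Tt}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hB}{\widehat{B}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hH}{\widehat{H}}
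\newcommand{\hP}{\widehat{P}}
\newcommand{\tA}{\widetilde{A}}

\begin{document}

\maketitle

\begin{abstract}
A thermodynamically stable quadratic boson system on a half-plane carries, in each bulk gap, an edge current fixed by the Chern numbers of its Bogoliubov-de Gennes (BdG) Hamiltonian. This theorem of Peano and Schulz-Baldes is given a short and self-contained proof. A partition of unity in the energy turns the current into the regularized trace of two commutators, and these yield the two terms of the Chern number. No $K$-theory, index theorem or decay estimate is used, and the fermionic bulk-boundary correspondence is a by-product rather than an input. The boundary term may decay arbitrarily slowly away from the edge.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Magnons and other bosonic excitations can have bands with non-zero Chern numbers, accompanied by chiral edge modes \cite{SMMO}. In the presence of pairing terms, their dynamics is generated by a BdG Hamiltonian that is not selfadjoint. For stable disordered systems in two dimensions, Peano and Schulz-Baldes \cite[Theorem~6]{PSB} showed that the edge current in a gap is given by the sum of the Chern numbers of the positive bands below it. They pass to a similar selfadjoint operator, control the Chern numbers by homotopies, and then quote the fermionic bulk-boundary correspondence. The recent bosonic study \cite{GCT} also takes its current formula from the fermionic literature. The difficulty lies in that quoted result. It has been proved by $K$-theory \cite{KRS,PS,MS}, by flux insertion and index theory \cite{EG,DS}, through the orbital magnetization \cite{CMT}, and by Helffer-Sj\"ostrand calculus combined with resolvent estimates \cite{EGS,DZ}. This note proves the bosonic theorem directly, in three steps:

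\begin{itemize}

\item Duhamel's formula gives a chain rule, and one Neumann series shows that the edge current is well-defined. These take the place of all estimates on the decay of matrix elements (Section~\ref{sec-gen}).

\item The regularized trace of a commutator of two half-space operators is expressed through their bulk parts (Section~\ref{sec-comm}).

\item A consequence of the Leibniz rule, identity \eqref{eq-key} below, reduces the current to two such commutators, whose traces add up to the defining formula of the Chern number. Neither homotopy invariance, additivity nor a sum rule for Chern numbers is needed (Section~\ref{sec-edge}).

\end{itemize}

The closest earlier argument is that of Elgart, Graf and Schenker \cite{EGS}, which also covers mobility gaps, not treated here. From it come the ideas of inserting a cut-off transverse to the edge and of subtracting a derivative with vanishing diagonal. In \cite{EGS} the remainder is a complex integral over products of three resolvents. It is shown to converge in trace norm to a bulk operator, whose trace is then identified by a spectral decomposition. The new point here is to decompose in energy first, smoothly and on the half-space, so that this remainder never arises. The tools are familiar. The similarity in \eqref{eq-calculus} goes back to Colpa \cite{Col} and is also the starting point of \cite{PSB}, and chain rules like \eqref{eq-chain} are common in work on edge currents, {\it e.g.} \cite{CG,PS}. Proposition~\ref{prop-comm} is a covariant form of the trace formula for commutators of Toeplitz operators \cite{HH}; for periodic systems, a Toeplitz trace formula is applied to the bulk-edge problem in \cite{ZW}. All of these are proved below. Only the textbook properties of traces and derivations listed in the Appendix are taken for granted.

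\section{Generalities on stable half-space Hamiltonians}
\label{sec-gen}

This section fixes the hypotheses and supplies two analytic facts. The notation follows \cite{PSB} and is spelled out in the Appendix. In short, $\Aa$ is the algebra of covariant operators on $\ell^2(\ZM^2)\otimes\CM^{2L}$, with trace per unit volume $\Tt$ and derivations $\nabla_lB=\imath[B,X_l]$, $l=1,2$. The restriction to the half-space $x_2\geq0$ is $\Pi$, and $\Pi_N$ projects on the strip $0\leq x_2<N$. The edge algebra $\Ee$ consists of the norm limits of operators supported in strips, and $\hT$ is the trace per unit length along the edge. A half-space operator $\hB$ is called a {\em lift} of $B\in\Aa$ if $\hB-\Pi B\Pi^*\in\Ee$. Lifting is compatible with sums, products and norm limits.

\subsection{Bulk and half-space BdG Hamiltonians}
\label{sec-setup}

Let $J={\rm diag}(\one,-\one)$ act on the fiber $\CM^{2L}$. The bulk BdG Hamiltonian and its half-space version are
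$$
H\;=\;JA\;,\qquad \hH\;=\;J\hA\;,\qquad \hA\;=\;\Pi A\Pi^*+\tA\;.
$$
Here $A\in\Aa$ satisfies $A\geq c\,\one$ for some $c>0$ (thermodynamic stability), and the boundary term is any $\tA\in\Ee$ with $\tA\geq0$. Thus $\hA\geq c\,\one$, both $H$ and $\hH$ are invertible, and $\hH$ lifts $H$. The derivatives entering the Chern numbers and the current have to exist, so it is understood that $H\in C^1(\Aa)$ and that the velocity $\nabla_1\hH$ is bounded. This is tacit in \cite{PSB} and automatic for finite-range hopping. The positive spectrum of $H$ lies in disjoint compact intervals $0<I_1<\ldots<I_m$. The associated Riesz projections $Q_1,\ldots,Q_m$ are idempotents, and their Chern numbers are defined by
$$
\Ch(Q)\;=\;2\pi\imath\;\Tt\big(Q\,[\nabla_1Q,\nabla_2Q]\big)\;.
$$

\subsection{Functional calculus}

Since $A^{\frac12}HA^{-\frac12}=A^{\frac12}JA^{\frac12}$ is selfadjoint, the spectrum of $H$ is real and a continuous function $f$ can be applied to $H$:
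\begin{equation}
\label{eq-calculus}
f(H)\;=\;A^{-\frac12}\,f\big(A^{\frac12}JA^{\frac12}\big)\,A^{\frac12}\;,
\qquad
\|f(H)\|\;\leq\;\big(\|A\|/c\big)^{\frac12}\,\max_{\sigma(H)}|f|\;.
\end{equation}
This calculus is multiplicative, extends the holomorphic one, and is norm continuous in $A$. The same holds for $\hH$, with $\hA$ in place of $A$.

\begin{proposi}
\label{prop-calculus}
{\rm (i)} For every continuous $f$, the operator $f(\hH)$ lifts $f(H)$.

\noindent {\rm (ii)} Let $\tA$ be supported in a strip and $f\in C_c^\infty(\RM)$. Then $f(H)\in C^1(\Aa)$ and $\nabla_lf(\hH)$ lifts $\nabla_lf(H)$ for $l=1,2$. If $V$ is $\hT$-traceclass and commutes with $\hH$, then
\begin{equation}
\label{eq-chain}
\hT\big(V\,\nabla_1f(\hH)\big)\;=\;\hT\big(Vf'(\hH)\,\nabla_1\hH\big)\;.
\end{equation}
\end{proposi}

\noindent {\bf Proof.} Item (i) holds for polynomials, and hence in general by the bound in \eqref{eq-calculus}. In (ii), both $\nabla_l\tA$ are bounded and supported in a strip, so that $\nabla_l\hH$ lifts $\nabla_lH$. Write $f(E)=\int dt\,\varphi(t)\,e^{\imath tE}$ with a Schwartz function $\varphi$. Duhamel's formula gives
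$$
\nabla_lf(\hH)\;=\;\imath\int_\RM dt\;\varphi(t)\int_0^tds\;e^{\imath s\hH}\,(\nabla_l\hH)\,e^{\imath(t-s)\hH}\;,
$$
and likewise for $H$. The exponentials are uniformly bounded by \eqref{eq-calculus}, so the integrals converge in norm. The integrand for $\hH$ lifts the one for $H$, which proves the first claim. After multiplying by $V$ and taking the trace, cyclicity merges the two exponentials into $e^{\imath t\hH}$. As $\int dt\,\imath t\,\varphi(t)\,e^{\imath tE}=f'(E)$, this is \eqref{eq-chain}.
\hfill $\Box$

\subsection{Edge current}

The next result defines the current for all boundary terms and reduces its computation to those supported in a strip. Let $\hH_k$ be obtained from $\hH$ by replacing $\tA$ with $\Pi_k\tA\Pi_k$.

\begin{proposi}
\label{prop-current}
Let $g$ be continuous and vanish near $\sigma(H)$. Then $g(\hH)$ is $\hT$-traceclass, and the edge current
$$
\Jj(g)\;=\;\hT\big(g(\hH)\,\nabla_1\hH\big)
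$$
is the limit of $\,\hT\big(g(\hH_k)\nabla_1\hH_k\big)$ as $k\to\infty$.
\end{proposi}

\noindent {\bf Proof.} Choose a continuous $w$ that vanishes on $\sigma(H)$ and satisfies $gw=g$. Then $w(\hH)$ lifts $w(H)=0$, that is, it lies in $\Ee$. Hence $Y=w(\hH)(\one-\Pi_N)$ has norm less than $1$ for some $N$. From $gw=g$ one gets $g(\hH)(\one-Y)=g(\hH)\Pi_N$, and so
$$
g(\hH)\;=\;g(\hH)\,\Pi_N\,(\one-Y)^{-1}\;.
$$
This is traceclass because $\hT(\Pi_N)=2LN$. Since $\hH_k\to\hH$ in norm, the same factorization holds for $\hH_k$ with $Y_k=w(\hH_k)(\one-\Pi_N)$ once $k$ is large. Therefore
$$
\hT\big(g(\hH_k)\nabla_1\hH_k\big)\;=\;\hT\big(\Pi_N\,(\one-Y_k)^{-1}\,(\nabla_1\hH_k)\,g(\hH_k)\big)\;.
$$
The r.h.s. is the expectation of a sum of $2LN$ matrix elements. Now $Y_k\to Y$ and $g(\hH_k)\to g(\hH)$ in norm, while $\nabla_1\hH_k=\Pi(\nabla_1H)\Pi^*+J\Pi_k(\nabla_1\tA)\Pi_k$ is uniformly bounded and tends weakly to $\nabla_1\hH$ for every disorder configuration. The claim follows by bounded convergence.
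\hfill $\Box$

\section{Traces of commutators on the half-space}
\label{sec-comm}

By definition $\hT=\sum_{n\geq0}\tau_n$, where $\tau_n(\hB)=\EE\,\Tr\,\langle0,n|\hB|0,n\rangle$ is the averaged diagonal entry at distance $n$ from the edge. Covariance gives $\tau_n(\Pi B\Pi^*)=\Tt(B)$, and $\tau_n$ tends to $0$ on $\Ee$. Hence
\begin{equation}
\label{eq-far}
\lim_{n\to\infty}\tau_n(\hB)\;=\;\Tt(B)\qquad\mbox{for every lift }\hB\mbox{ of }B\;.
\end{equation}
Lifts are thus not traceclass in general. To regularize, set $R=(\one+\epsilon X_2)^{-1}$ for $\epsilon>0$. Then $\|R\|\leq1$ and $\epsilon\,\hT(R^2)\leq2L(1+\epsilon)$, so one can define
$$
\hT_\epsilon(\hB)\;=\;\hT(R^2\hB)\;=\;\sum_{n\geq0}\frac{\tau_n(\hB)}{(1+\epsilon n)^2}\;.
$$
On traceclass operators, $\hT_\epsilon$ tends to $\hT$ as $\epsilon\to0$ by dominated convergence. On commutators the limit is a bulk quantity.

\begin{proposi}
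\label{prop-comm}
Let $B\in C^1(\Aa)$ and $C\in\Aa$. If $\hB$, $\nabla_2\hB$, $\hC$ are lifts of $B$, $\nabla_2B$, $C$, then
$$
\lim_{\epsilon\to0}\;\hT_\epsilon\big([\hB,\hC]\big)\;=\;-\,\imath\;\Tt\big((\nabla_2B)\,C\big)\;.
$$
\end{proposi}

\noindent {\bf Proof.} Comparing matrix elements shows
\begin{equation}
\label{eq-R}
[R,\hB]\;=\;-\,\imath\,\epsilon\,R\,(\nabla_2\hB)\,R\;.
\end{equation}
With $\hD=\nabla_2\hB$, it follows that
$$
[R^2,\hB]\;=\;-\,\imath\,\epsilon\,\big(R^2\hD R+R\hD R^2\big)
\;=\;-\,\imath\,\epsilon\,\big(R^3\hD+\hD R^3-[R^2,[R,\hD]]\big)\;.
$$
As $R^2$ is traceclass, cyclicity gives
$$
\hT_\epsilon\big([\hB,\hC]\big)\;=\;\hT\big([R^2,\hB]\,\hC\big)
\;=\;-\,\imath\sum_{n\geq0}\frac{\epsilon\;\tau_n(\hD\hC+\hC\hD)}{(1+\epsilon n)^3}
\;+\;\imath\,\epsilon\;\hT\big([R^2,[R,\hD]]\,\hC\big)\;.
$$
Each weight $\epsilon(1+\epsilon n)^{-3}$ tends to $0$, and their sum tends to $\int_0^\infty dx\,(1+x)^{-3}=\frac12$. By \eqref{eq-far}, the first term therefore converges to $-\imath\,\Tt((\nabla_2B)C)$. The second is at most $4L(1+\epsilon)\,\|[R,\hD]\|\,\|\hC\|$ in modulus. Being a lift, $\hD$ is a norm limit of operators of finite range in the $2$-direction. For each of these the commutator with $R$ is of order $\epsilon$, by \eqref{eq-R}. Since $\|R\|\leq1$, it follows that $\|[R,\hD]\|\to0$.
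\hfill $\Box$

\section{Edge currents and Chern numbers}
\label{sec-edge}

The following is Theorem~6 of \cite{PSB}.

\begin{theo}
\label{theo-main}
Let $H$ and $\hH$ be as in Section~\ref{sec-setup} and $1\leq j<m$. If $g_j$ is smooth, has integral $1$ and has its support in the gap between $I_j$ and $I_{j+1}$, then $g_j(\hH)$ is $\hT$-traceclass and
$$
2\pi\;\hT\big(g_j(\hH)\,\nabla_1\hH\big)\;=\;-\,\sum_{i=1}^j\Ch(Q_i)\;.
$$
Whenever this number is non-zero, the whole gap belongs to the spectrum of $\hH$.
\end{theo}

The arXiv version of \cite{PSB} prints the prefactor as $\frac{1}{2\pi}$. With the definitions used there and here, this is a misprint for $2\pi$. Indeed, for translation invariant operators $\hT=\int\frac{dk}{2\pi}\,\Tr$ and $\nabla_1=\partial_k$, so that one edge band crossing the gap contributes $\pm\frac{1}{2\pi}$ to the trace.

\vspace{.2cm}

The theorem will be obtained by summing the following statement over the bands. It says that the Chern number of a band is $2\pi$ times the difference of the currents in the adjacent gaps.

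\begin{proposi}
\label{prop-band}
Let $f\in C^\infty_c(\RM)$ take only the values $0$ and $1$ on an open neighborhood $U$ of $\sigma(H)$. Then the idempotent $Q=f(H)$ satisfies
$$
\Ch(Q)\;=\;2\pi\,\Jj(f')\;.
$$
\end{proposi}

\noindent {\bf Proof.} Note that $f'$ vanishes on $U$. As $Q$ does not depend on $\tA$, Proposition~\ref{prop-current} allows us to assume that $\tA$ is supported in a strip. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near $\sigma(H)$, and set
$$
\hF\;=\;f(\hH)\;,\qquad
\hP_1\;=\;\chi(\hH)\,\hF\;,\qquad
\hP_0\;=\;\chi(\hH)\,(\one-\hF)\;,\qquad
V\;=\;\one-\chi(\hH)^2\;.
$$
By Proposition~\ref{prop-calculus}, the first three operators lift $Q$, $Q$ and $\one-Q$, and their derivatives lift the corresponding derivatives. By Proposition~\ref{prop-current}, $V$ is traceclass. Because $\chi f(1-f)=0$,
$$
V+\hP_0^2+\hP_1^2\;=\;\one\;,\qquad
\hP_s\,(\hF-s)\;=\;0\;=\;(\hF-s)\,\hP_s\quad\mbox{for }s=0,1\;.
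$$
Apply $\nabla_1$ to $\hP_s(\hF-s)=0$ and multiply by $\hP_s$ from the right. As in the virial theorem, this gives $\hP_s(\nabla_1\hF)\hP_s=0$. Hence $\hP_s^2\,\nabla_1\hF=[\hP_s,\hP_s\nabla_1\hF]$, and so
\begin{equation}
\label{eq-key}
V\,\nabla_1\hF\;=\;\nabla_1\hF\;-\;\big[\hP_1,\hP_1\nabla_1\hF\big]\;-\;\big[\hP_0,\hP_0\nabla_1\hF\big]\;.
\end{equation}
Now apply $\hT_\epsilon$ and let $\epsilon\to0$. The l.h.s. yields $\hT(V\nabla_1\hF)$, which is $\Jj(f')$ by \eqref{eq-chain} and $\chi f'=0$. On the r.h.s., $\hT_\epsilon(\nabla_1\hF)=0$ because a commutator with $X_1$ has vanishing diagonal. The other two terms are evaluated by Proposition~\ref{prop-comm}:
$$
\Jj(f')\;=\;\imath\,\Tt\big((\nabla_2Q)\,Q\,\nabla_1Q\big)\;-\;\imath\,\Tt\big((\nabla_2Q)\,(\one-Q)\,\nabla_1Q\big)\;.
$$
By cyclicity and $(\nabla_2Q)(\one-Q)=Q\,\nabla_2Q$, this equals $\imath\,\Tt(Q[\nabla_1Q,\nabla_2Q])=\frac{1}{2\pi}\Ch(Q)$.
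\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Proof} of Theorem~\ref{theo-main}: The traceclass property is part of Proposition~\ref{prop-current}. As $H$ and $\hH$ are invertible, some interval around $0$ lies below $I_1$ and meets neither spectrum. Let $g_0$ be a smooth function of integral $1$ supported there. Then $g_0(\hH)=0$ and thus $\Jj(g_0)=0$. For $0<i<j$, pick any smooth $g_i$ of integral $1$ supported between $I_i$ and $I_{i+1}$. For $1\leq i\leq j$, the function
$$
f_i(E)\;=\;\int_{-\infty}^EdE'\;\big(g_{i-1}(E')-g_i(E')\big)
$$
has compact support, equals $1$ near $I_i$ and vanishes near the rest of $\sigma(H)$. Hence $f_i(H)=Q_i$, and Proposition~\ref{prop-band} gives
$$
\sum_{i=1}^j\Ch(Q_i)\;=\;2\pi\sum_{i=1}^j\big(\Jj(g_{i-1})-\Jj(g_i)\big)\;=\;-\,2\pi\,\Jj(g_j)\;.
$$
Finally, if a point of the gap is not in $\sigma(\hH)$, one can choose $g_j$ supported so close to it that $g_j(\hH)=0$. The sum of the Chern numbers then vanishes.
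\hfill $\Box$

\vspace{.2cm}

Three comments, none of which enters the proof, conclude this section. First, the particle-hole symmetry was never used and the argument is unchanged for $J=\one$. As any selfadjoint $H$ and $\hH$ become positive after a shift in energy, it also proves the fermionic current formula for the algebra $\Aa$.

Second, \cite{PSB} refers to the r.h.s. in Theorem~\ref{theo-main} as an integer. This is a separate and classical fact about the bulk: $\Ch$ extends to a homotopy invariant of all idempotents in $\Aa$, which for ergodic disorder is an integer on orthogonal projections \cite{BES,PS}. It applies to $Q_i$ because the path $A^tQ_iA^{-t}$, $0\leq t\leq\frac12$, ends at an orthogonal projection.

Third, if $\Ch$ is read in this extended sense, the theorem only needs $\nabla_1H$ and $\nabla_1\hH$ to be bounded. One applies it to the Fej\'er means of $A$, which have finite range, are bounded below by $c$ and converge in norm. Their Chern numbers are eventually those of $H$. Their derivatives $\nabla_1$ converge weakly and boundedly, so the currents converge as in the proof of Proposition~\ref{prop-current}.

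\appendix

\section{Covariant operators on the plane and the half-plane}

This appendix records the standard framework, see \cite{BES,KRS,PS}. Let $\Omega$ be a compact space with a $\ZM^2$-action $T$ and an invariant probability measure $\PM$, with expectation $\EE$. On $\ell^2(\ZM^2)\otimes\CM^{2L}$ act the shifts $S_1,S_2$ and the position operators $X_1,X_2$. A strongly continuous family $B=(B_\omega)_{\omega\in\Omega}$ of bounded operators is covariant if $S_lB_\omega S_l^*=B_{T_l\omega}$ for $l=1,2$. The C$^*$-algebra $\Aa$ is the closure of the covariant families of finite range in the norm $\sup_\omega\|B_\omega\|$. It carries the bounded trace $\Tt(B)=\EE\,\Tr\,\langle0|B_\omega|0\rangle$, where $\Tr$ is the trace on the fiber.

\vspace{.2cm}

On $\ell^2(\ZM\times\NM)\otimes\CM^{2L}$, with $\NM=\{0,1,\ldots\}$, let $\Mm$ be the C$^*$-algebra of uniformly bounded, weakly measurable families that are covariant for $l=1$. Spectra are always taken in $\Aa$ or $\Mm$. The elements of $\Pi_N\Mm\Pi_N$ are said to be supported in a strip, and $\Ee$ is the norm closure of all of them. In particular, $\Pi_k\tA\Pi_k\to\tA$ in norm for $\tA\in\Ee$. If $B,C\in\Aa$ have finite range, then $\Pi B\Pi^*\Pi C\Pi^*-\Pi BC\Pi^*$ is supported in a strip, and multiplication by $\Pi B\Pi^*$ on either side preserves this property. By continuity, the pairs $(\hB,B)$ in which $\hB$ lifts $B$ form a closed subalgebra of $\Mm\oplus\Aa$.

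\vspace{.2cm}

On both the plane and the half-plane, the derivations are given by
$$
\langle x|\nabla_lB|y\rangle\;=\;\imath\,(y_l-x_l)\,\langle x|B|y\rangle\;,
$$
whenever this defines a uniformly bounded family. They are closed and obey the Leibniz rule, and therefore also Duhamel's formula $\nabla_le^{B}=\int_0^1ds\,e^{sB}(\nabla_lB)e^{(1-s)B}$. The set $C^1(\Aa)$ consists of those $B\in\Aa$ for which $\nabla_1B$ and $\nabla_2B$ lie in $\Aa$.

\vspace{.2cm}

Finally, for positive $V\in\Mm$ set
$$
\hT(V)\;=\;\sum_{n\geq0}\EE\;\Tr\,\langle0,n|V_\omega|0,n\rangle\;.
$$
Covariance and the invariance of $\PM$ give $\hT(B^*B)=\hT(BB^*)$, so $\hT$ is a trace. As for every normal semifinite trace \cite[Section~V.2]{Tak}, the traceclass operators, defined by $\hT(|V|)<\infty$, form a two-sided ideal spanned by its positive elements. On this ideal the series above converges absolutely, and for all $B\in\Mm$
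$$
\hT(VB)\;=\;\hT(BV)\;,\qquad|\hT(VB)|\;\leq\;\hT(|V|)\,\|B\|\;.
$$

\end{document}
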